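\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\title{Curvature in Quantum--Geometric Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum--geometric propagator of a free, massive scalar field, so far evaluated only in flat spacetime, is examined on curved backgrounds.
It is shown that the kernel from which it is built can reproduce on a hypersurface only if the Poincar\'e holonomy there is trivial.
Under the dominant energy condition, propagation along complete spacelike slices is consequently unitary if and only if spacetime is flat and simply connected.
Without any energy condition, a regular state whose propagation is independent of the slicing vanishes wherever there is curvature.
Null slices escape these obstructions: the propagator is constructed for a class of pp--waves, and for vacuum plane waves it gives exactly Klein--Gordon evolution.
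\end{abstract}
\maketitle

\section{Introduction}

A quantum theory with a built--in fundamental length must eventually say how a particle moves in a gravitational field.
In the Quantum--Geometric (QG) program of Prugove\v{c}ki~\cite{P84,P94,P95,P96}, relativistic coherent states are parallel transported along broken geodesics, and the amplitudes are summed over the phase spaces of ever more closely spaced hypersurfaces.
Drechsler and Tuckey~\cite{DT} established the gauge covariance of this sum and its Minkowski limit, and the amplitude for a single geodesic segment has been computed in Robertson--Walker spacetimes~\cite{P96,Coleman}.
Clayton~\cite{Clayton} then showed that in flat spacetime every frame and spacelike slicing gives the Minkowski propagator, up to boosts at the endpoints.
He left open the construction in a curved spacetime, its dependence on the foliation, and the use of null hypersurfaces, and he concluded that the sum diverges in a Milne universe.
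We know of no subsequent evaluation of the sum on a curved background.

Our first purpose is to prove the converse of Clayton's result.
We find the hypersurfaces on which the transported kernel can reproduce (statement~(A) below), and deduce that under the dominant energy condition QG propagation along spacelike slices is unitary only in flat spacetime~(B).
This excludes, for every spacelike slicing and every value of the fundamental length, the Schwarzschild, Kerr and de Sitter solutions and the usual cosmological models.
We also show that not even a single non--zero regular state can cross a curved region in a way that is independent of the slicing~(C).

The second purpose is to construct the propagator in a curved spacetime.
This is possible for pp--waves sliced by their null wavefronts, where the sum converges to a unitary evolution whose generator we compute~(D).
It coincides with Klein--Gordon evolution for vacuum plane waves, while other plane waves exhibit a coupling to the Ricci tensor that survives the sharp point limit~(E).

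Some related work should be mentioned.
In Minkowski space the independence of the phase space norm from the hypersurface goes back to Kaiser~\cite{Kaiser} and Prugove\v{c}ki~\cite{P84}, and Castrigiano, De Rosa and Moretti~\cite{CDM} have extended the conservation of such probability fluxes to all maximal achronal sets.
We include a short proof of the case that we need, and point out that it removes the Milne divergence.
That positivity of a kernel built from geodesics may force flatness is known for Gaussian kernels on Riemannian manifolds~\cite{FLH}, and reproducing kernels on vector bundles have been related to connections in~\cite{BG}.
The convergence proof for pp--waves rests on the time--slicing estimates of Fujiwara~\cite{F79,F80}.

We begin with the flat space facts and the definition of the propagator, continue with the results for a general spacetime, and then turn to pp--waves.

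\section{Background}

\subsection{Quantum Frames in Minkowski Space}
\label{sect:flat}

As in~\cite{Clayton}, the signature is $(+,-,-,-)$, $\hbar=1$, the mass is $m>0$ and the fundamental length is $l>0$.
The mass shell $V_m^+$ carries the measure $d\Omega_m(k)=\delta(k^2-m^2)d^4k$, and the restricted Poincar\'e group acts on $\mathcal{H}=L^2(V_m^+)$ by $(U(\Lambda,b)\psi)(k)=\mathrm{e}^{ik\cdot b}\psi(\Lambda^{-1}k)$.
The quantum frames are
\begin{equation}\label{eq:frames}
\eta_{q,p}(k)=\sqrt{c}\,\mathrm{e}^{ik\cdot q-\frac{l}{m}k\cdot p},\qquad
c=\frac{2l}{(2\pi)^4mK_2(2lm)},
\end{equation}
with $K_\nu$ the modified Bessel functions, and $U(\Lambda,b)\eta_{q,p}=\eta_{\Lambda q+b,\Lambda p}$.
The phase space $\sigma\times V_m^+$ of a hypersurface has the measure $d\Sigma_m=2p\cdot d\sigma\,d\Omega_m(p)$.
The constant $c$ makes
\begin{equation}\label{eq:W}
(W_\sigma\psi)(q,p):=\langle\eta_{q,p}|\psi\rangle
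\end{equation}
an isometry of $\mathcal{H}$ into $L^2(\sigma\times V_m^+)$ when $\sigma$ is the plane $q^0=0$~\cite{P84,Clayton}.
Three further facts will be used.

First, \textit{the frames $\eta_{0,p}$ at a single point span a dense subspace of $\mathcal{H}$}, an observation due to Prugove\v{c}ki (see~\cite[Section 3]{DT}).
Indeed $\psi\mapsto\langle\eta_{0,p}|\psi\rangle$ is a multiple of convolution with $\mathrm{e}^{-lm\cosh r}$ on hyperbolic space.
The Fourier transform on that space~\cite{Helgason} turns this into multiplication by
\begin{equation}\label{eq:spherical}
4\pi\int_0^\infty\mathrm{e}^{-lm\cosh r}\,\frac{\sin\lambda r}{\lambda}\sinh r\,dr=\frac{4\pi}{lm}K_{i\lambda}(lm).
\end{equation}
This entire function of $\lambda$ has isolated zeros, and the Plancherel measure is proportional to $\lambda^2d\lambda$, so the convolution is injective on $L^2$.

Second,
\begin{equation}\label{eq:gap}
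\lVert U(g)-1\rVert\geq\sqrt{2}\quad\text{for all }g=(\Lambda,b)\neq 1.
\end{equation}
If $\Lambda\neq1$, take a state whose support is moved off itself by $\Lambda$.
If $\Lambda=1$ and $b\neq0$, then $k\cdot b$ is unbounded on $V_m^+$, so that $\mathrm{e}^{ik\cdot b}$ takes the value $-1$.

Third, \textit{$W_\sigma$ is an isometry for every smooth entire graph}
\begin{equation}\label{eq:graph}
\sigma=\{q^0=h(\vec q)\mid\vec q\in\mathbb{R}^3\},\qquad\lvert\nabla h\rvert\leq1.
\end{equation}
To see this take $\psi\in C_c^\infty(V_m^+)$.
By Lorentz covariance, the current whose flux through $\sigma$ is $\lVert W_\sigma\psi\rVert^2$ has the form
\begin{equation}
\int2p\,\lvert\langle\eta_{q,p}|\psi\rangle\rvert^2d\Omega_m(p)
=\iint(k+k')F(k\cdot k')\,\mathrm{e}^{i(k-k')\cdot q}\psi^*(k)\psi(k')\,d\Omega_m(k)d\Omega_m(k')
\end{equation}
with $F$ smooth.
Write $k,k'=\sqrt{m^2-\nu\cdot\nu/4}\;n\pm\nu/2$, where $n$ is a future unit vector and $\nu\in n^\perp$; this is a smooth change of variables.
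After the $\nu$ integration the current is $\int n\,\varpi(n,q)\,dn$, where $\varpi$ has compact support in $n$, is constant along lines parallel to $n$, and is a Schwartz function of $q\in n^\perp$.
Each timelike line meets~\eqref{eq:graph} exactly once and transversally, because $q^0-h(\vec q)$ increases along it at a rate bounded away from zero.
The flux is therefore $\int dn\int_{n^\perp}\varpi\,d^3q$ for every $h$, and the case $h=0$ identifies it as $\lVert\psi\rVert^2$.
The result extends to all $\psi$, since convergence in $\mathcal{H}$ implies pointwise convergence of~\eqref{eq:W}.

The Milne slices $q^0=\sqrt{t^2+(q^1)^2}$ are of the form~\eqref{eq:graph}.
The integral found to diverge in~\cite[Section 3.4]{Clayton} is the inner product of two functions $W_\sigma\eta_{q,p}$.
It therefore converges absolutely, and the kernel does reproduce in the Milne universe.

\subsection{Geometrization}
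\label{sect:geom}

Let $\mathbf{M}$ be a smooth, oriented and time--oriented spacetime, and $\Gamma$ the bundle of points $z=(x,p)$ with $p$ on the future mass shell of $T_x\mathbf{M}$.
Each tangent space has its own Hilbert space $\mathcal{H}_x$, in which $\eta_z:=\eta_{0,p}$ is the frame at the point of contact.
Affine parallel transport along a curve $\gamma$ is defined by
\begin{equation}\label{eq:affine}
\nabla_{\dot\gamma}q+\dot\gamma=0.
\end{equation}
For the path chosen from $x$ to $x'$ it gives a Poincar\'e transformation $g(x',x):T_x\mathbf{M}\to T_{x'}\mathbf{M}$ and a unitary map $\tau(x',x)=U(g(x',x))$.
The propagator for parallel transport of~\cite{P96,Clayton}, written without a choice of gauge, is the bounded kernel
\begin{equation}\label{eq:K}
K(z';z)=\langle\eta_{z'}|\tau(x',x)\eta_z\rangle.
\end{equation}

Nearby points are joined by the short geodesic.
For distant points the choice is ambiguous~\cite{Clayton}, and we allow any choice with the following properties.
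Paths are assigned to a symmetric open set of pairs (such points will be called \textit{paired}), exchanging the endpoints reverses the path, and $g$ is continuous on this set.
A point on or near a hypersurface under discussion is paired with almost every point of it, so that a cut locus may be omitted.

Hypersurfaces will be smooth, connected and nowhere timelike, so that $d\Sigma_m$ is a positive smooth measure on $\Gamma_\sigma:=\Gamma|_\sigma$.
We say that $K$ \textit{reproduces} on $\sigma$ if the functions $K_z:=K(\,\cdot\,;z)$, $z\in\Gamma_\sigma$, lie in $L^2(\Gamma_\sigma)$ and
\begin{equation}\label{eq:reproduce}
K(z';z)=\int_{\Gamma_\sigma}K(z';z'')K(z'';z)\,d\Sigma_m(z'')=\langle K_{z'}|K_z\rangle
\end{equation}
for almost all $z,z'\in\Gamma_\sigma$.

\subsection{Quantum Propagation}
\label{sect:QP}

Let $\mathbf{M}\cong\mathbb{R}\times\sigma$ be foliated by hypersurfaces $\sigma_t$ with phase spaces $\Gamma_t$, and let $K^t_z$ be the restriction of $K_z$ to $\Gamma_t$.
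So that the intermediate integrals make sense, we require of every foliation that the norm of $K_z^t$ in $L^2(\Gamma_t)$ be finite and locally bounded for $z$ on leaves near $\sigma_t$.
Since $K^t_{z_n}\to K^t_z$ almost everywhere when $z_n\to z$, the vector $K_z^t$ is then weakly continuous in $z$.
One step of the propagation is
\begin{equation}\label{eq:T}
\bigl(T(t',t)f\bigr)(z')=\int_{\Gamma_t}K(z';z)f(z)\,d\Sigma_m(z)=\langle K^t_{z'}|f\rangle,\qquad z'\in\Gamma_{t'},
\end{equation}
and the QG evolution of data $f\in L^2(\Gamma_s)$ is the limit of
\begin{equation}\label{eq:QG}
\phi_N(t)=T(t_N,t_{N-1})\cdots T(t_1,t_0)f,\qquad t_n=s+n(t-s)/N.
\end{equation}
By the existence of this limit we mean that the iterates are square--integrable for large $N$ (locally uniformly in $t$), and that $\phi_N(t)$ converges in $L^2(\Gamma_t)$ to some $\phi(t)$ for each $t>s$.

The state space $\mathcal{S}_t$ is the closed span of the frame wave functions $K_z^t$, $z\in\Gamma_t$; in flat spacetime this is the space $\mathbf{P}L^2(\Sigma_m)$ of~\cite{Clayton}.
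We call the propagation \textit{unitary} if, for every $s$, the limit exists on a dense subspace of $\mathcal{S}_s$ and extends to unitary maps of $\mathcal{S}_s$ onto $\mathcal{S}_t$.

\section{Propagation in a Curved Spacetime}

\subsection{The Reproducing Property}
\label{sect:rep}

Suppose that $K$ reproduces on $\sigma$.
Then $\iint f^*Kf=\lVert\int fK_z\rVert^2\geq0$ for bounded, compactly supported $f$ concentrated where $\lVert K_z\rVert$ is bounded, and the last restriction is removed from the inequality by dominated convergence.
Let $x_1,x_2,x_3\in\sigma$ be mutually paired, and put $\tau_{ij}=\tau(x_i,x_j)$.
Since $K$ is continuous near these pairs, we may concentrate $f$ at finitely many points above the $x_i$ to obtain
\begin{equation}\label{eq:block}
\sum_{i,j=1}^3a_{ij}\langle\psi_i|\tau_{ij}\psi_j\rangle\geq0,
\end{equation}
where the $\psi_i$ are finite combinations of frames at $x_i$.
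Here $a_{ij}=1$, but it will be instructive to allow any Hermitian weights with $a_{ii}=1$.

By the first fact of Section~\ref{sect:flat}, \eqref{eq:block} holds for all $\psi_i\in\mathcal{H}_{x_i}$.
Taking the square root of this positive block operator gives $a_{ij}\tau_{ij}=C_i^*C_j$, where the $C_i$ are isometries into a common Hilbert space.
Hence $\lVert(C_i\tau_{ij}-C_j)\psi\rVert^2=(2-2\operatorname{Re}a_{ij})\lVert\psi\rVert^2$, and from
\[
C_1(\tau_{12}\tau_{23}\tau_{31}-1)=(C_1\tau_{12}-C_2)\tau_{23}\tau_{31}+(C_2\tau_{23}-C_3)\tau_{31}+(C_3\tau_{31}-C_1)
\]
we find
\begin{equation}\label{eq:triangle}
\lVert\tau_{12}\tau_{23}\tau_{31}-1\rVert\leq\sum_{i<j}\sqrt{2-2\operatorname{Re}a_{ij}}.
\end{equation}
By~\eqref{eq:gap} the holonomy of the triangle is trivial, not only for $a_{ij}=1$ but for all weights close to~$1$.

For nearby points of $\sigma$ we thus have $g(x_0,x)=g(x_0,x_1)g(x_1,x)$.
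The last factor has vanishing covariant derivative at $x=x_1$, where every direction is radial.
It follows that $x\mapsto g(x_0,x)$ is parallel along $\sigma$, so that transport along a short curve in $\sigma$ agrees with transport along the geodesic chord.

Now subdivide an arbitrary curve in $\sigma$ finely at $x_0,\dots,x_n$, and choose $o\in\sigma$ paired with all of these points.
Transport along the curve is $g(x_n,x_{n-1})\cdots g(x_1,x_0)=g(x_n,o)g(o,x_0)$.
This is the identity for a closed curve, and equals $g(x_n,x_0)$ whenever the endpoints are paired.
We call $\sigma$ \textit{developable} when this is so, that is, when affine transport within $\sigma$ is path independent and agrees with $g$.

Conversely, let $\sigma$ be developable, and write the transport within $\sigma$ from $x$ to a fixed point $o$ as $q\mapsto L(x)q+X_M(x)$.
By~\eqref{eq:affine} we have $dX_M=L$ on $T\sigma$.
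Thus $X_M$ is an isometric immersion of $\sigma$ in the Minkowski space $T_o\mathbf{M}$, the map $(x,p)\mapsto(X_M(x),L(x)p)$ preserves $d\Sigma_m$, and
\begin{equation}\label{eq:flatK}
K(z';z)=\langle\eta_{X_M(x'),L(x')p'}|\eta_{X_M(x),L(x)p}\rangle.
\end{equation}
If $X_M$ embeds $\sigma$ onto a graph~\eqref{eq:graph}, then~\eqref{eq:reproduce} is the isometry of~\eqref{eq:W}.
By a standard argument this is automatic when $\sigma$ is spacelike and complete.
The spatial part of $X_M$ is then a local diffeomorphism to $\mathbb{R}^3$ that does not decrease lengths, hence a covering, and hence a diffeomorphism.
We have shown:

\begin{result}{A}
The kernel reproduces only on developable hypersurfaces.
On a complete spacelike hypersurface it reproduces if and only if the hypersurface is developable, in which case the latter is diffeomorphic to $\mathbb{R}^3$.
\end{result}

The necessity used only the positivity of $K$.
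On any other hypersurface the amplitudes~\eqref{eq:K} are therefore not the overlaps of vectors in any Hilbert space.
Moreover, by~\eqref{eq:triangle} the local obstruction persists if $K$ is multiplied by a continuous function of $x$ and $x'$ that is positive on the diagonal, such as a van Vleck factor or a cutoff at large separations.

\subsection{Curvature}
\label{sect:curv}

In normal coordinates $y$ about a point, with a frame that is parallel along radial geodesics, the connection form is given in terms of the curvature two--form by
\begin{equation}\label{eq:radial}
\omega_y(Z)=\int_0^1r\,R_{ry}(y,Z)\,dr.
\end{equation}
If the point lies on a developable $\sigma$, this frame is parallel along $\sigma$, so that $\omega$ vanishes on curves in $\sigma$.
For such a curve $y(\epsilon)=\epsilon X+\tfrac12\epsilon^2A+\cdots$ we have $y\wedge\dot y=\tfrac12\epsilon^2X\wedge A+O(\epsilon^3)$, and~\eqref{eq:radial} gives $R(X,A)=0$.

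The acceleration $A$ may be any vector whose class modulo $T\sigma$ is the second fundamental form $\mathrm{II}(X,X)$.
Subtracting two choices shows that
\begin{equation}\label{eq:tangential}
R(X,Y)=0\quad\text{for all }X,Y\in T\sigma.
\end{equation}
If $\mathrm{II}(X,X)\neq0$, the possible $A$ span $T\mathbf{M}$ and $R(X,\cdot\,)=0$.
Such $X$ are dense in $T\sigma$ unless $\mathrm{II}=0$, and the bivectors $X\wedge Z$ with $X\in T\sigma$ span all bivectors.
Therefore, at each point of a developable hypersurface,
\begin{equation}\label{eq:alternative}
R=0\quad\text{or}\quad\mathrm{II}=0.
\end{equation}

When $\sigma$ is spacelike, \eqref{eq:tangential} leaves only the components $R_{0i0j}$ in an adapted frame.
Up to sign these are the spatial components of the Ricci tensor, while the Einstein tensor has $G_{00}=0$.
The dominant energy condition implies $\lvert G_{AB}\rvert\leq\lvert G_{00}\rvert$, and the same inequality holds in an Einstein space.
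In either case the Ricci tensor vanishes on $\sigma$, and with it the entire curvature.

\subsection{The Continuum Limit}
\label{sect:limit}

The iteration~\eqref{eq:QG} was introduced in order to cure the failure of~\eqref{eq:reproduce}.
We now show that whenever the limit exists, it satisfies
\begin{equation}\label{eq:fixed}
T(t,t)\phi(t)=\phi(t)\quad\text{for almost every }t>s.
\end{equation}
Put $t^+=t+(t-s)/N$, so that $\phi_{N+1}(t^+)=T(t^+,t)\phi_N(t)$.
For $\chi\in C_c(\Gamma)$ let $F_N(t)=\int_{\Gamma_t}\chi^*\phi_N(t)\,d\Sigma_m$, and denote the pointwise limit by $F(t)$.
Since $\phi_N(t)$ converges in norm, while $K^t_z$ is weakly continuous and locally bounded, dominated convergence gives
\[
F_{N+1}(t^+)\longrightarrow\int_{\Gamma_t}\chi^*\,T(t,t)\phi(t)\,d\Sigma_m.
\]
On the other hand $F_{N+1}\to F$ locally in measure, and the maps $t\mapsto t^+$ are affine and tend to the identity.
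Hence $F_{N+1}(t^+)-F(t^+)\to0$ and, by Lusin's theorem, $F(t^+)\to F(t)$, both locally in measure.
The two limits of $F_{N+1}(t^+)$ agree almost everywhere, and a countable dense set of $\chi$ gives~\eqref{eq:fixed}.

Suppose that the propagation is unitary, and apply~\eqref{eq:fixed} to a countable dense set of data.
For almost every $t$ a dense subset of $\mathcal{S}_t$ is then fixed by $T(t,t)$.
The fixed vectors form a closed subspace by~\eqref{eq:T}, so they include every $K^t_z$ with $z\in\Gamma_t$, and this is~\eqref{eq:reproduce}.
Almost every leaf is therefore developable, and by continuity~\eqref{eq:tangential} and~\eqref{eq:alternative} hold on all leaves.

Let the leaves be spacelike.
Near a point where $R\neq0$ they are totally geodesic, and flat by the Gauss equation.
The normal flow then preserves their metric, so that locally
\begin{equation}\label{eq:lapse}
ds^2=\mathsf{N}(t,\vec x)^2dt^2-d\vec x^{\,2}.
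\end{equation}
If the normal curves are geodesics, which is the choice of slicing made in~\cite[Section 4]{P96}, then $\mathsf{N}$ depends only on $t$ and~\eqref{eq:lapse} is flat, so that there is no such point.

Finally, if $\mathbf{M}$ is flat and simply connected then~\eqref{eq:flatK} holds on all of $\mathbf{M}$.
For complete spacelike leaves this gives $T(t',t)=W_{t'}W_t^*$ with $W_t^*W_t=1$, and~\eqref{eq:QG} collapses to $W_tW_s^*$, as in~\cite{Clayton}.
Together with (A) and Section~\ref{sect:curv} this proves:

\begin{result}{B}
If QG propagation is unitary, almost every leaf is developable; for spacelike leaves the metric then has the form~\eqref{eq:lapse} wherever it is curved.
Suppose that the leaves are spacelike, and that $\mathbf{M}$ satisfies the dominant energy condition, or is an Einstein space, or has geodesic normal curves.
Then unitarity implies that $\mathbf{M}$ is flat, and for complete leaves it holds if and only if $\mathbf{M}$ is flat and simply connected.
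\end{result}

\subsection{Dependence on the Foliation}
\label{sect:fol}

One might hope to evade (B) by keeping only some of the states, so consider a single one.
Let the limit exist for one datum and one spacelike foliation, giving a function $\phi$ on $\Gamma$ for $t>s$, and let $x_0$ be a point with $t>s$.
We call $\phi$ \textit{regular} at $x_0$ if it is $C^1$ above a neighbourhood $B$ of $x_0$, and if it and its first derivatives decrease faster than any power of $p$, uniformly on $B$.
(In Minkowski space the states~\eqref{eq:W} with $\psi\in C^\infty_c$ are regular.)
Assume this, with $B$ small and convex, and assume that the same $\phi$ results from every sufficiently $C^1$--small deformation of the time function with compact support in $B$.

For $z'=(x',p')$ above $B$ define, for $x\in B$,
\begin{equation}
J^A(x)=\int2p^A\phi(x,p)\,\eta_{(x,p)}\,d\Omega_m(p)\in\mathcal{H}_x,\qquad
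j^A(x)=\langle\eta_{z'}|\tau(x',x)J^A(x)\rangle.
\end{equation}
The Poincar\'e generators applied to $\eta_{0,p}$ have norms $O(p^0)$, so regularity allows us to differentiate under the integral.
The contribution of $B$ to $T(t,t)\phi$ at $z'$ is the flux of $j$.

Let $\tilde t$ be one of the deformed time functions, and compare it with $\tilde t+\epsilon\chi$, where $\chi\in C_c^\infty(B)$ vanishes near $x'$.
By~\eqref{eq:fixed} the fluxes through the two leaves containing $x'$ agree, so the signed integral of $\nabla_Aj^A$ between them vanishes.
This holds for almost all such $z'$, and then for all by continuity.
Dividing by $\epsilon$ and letting $\epsilon\to0$, we find that $\nabla_Aj^A(x)=0$ whenever $x\neq x'$ lie in $B$ on a common leaf of $\tilde t$.

Take $x=x_0$, and let $x'=\exp_{x_0}(\epsilon Y+O(\epsilon^2))$ approach it within the leaf.
Formula~\eqref{eq:radial}, centred at $x'$, applies equally to the affine connection, whose curvature has no translational part at the point of contact because the torsion vanishes.
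As the frames at $x'$ are total, we obtain
\begin{equation}
\nabla_AJ^A+\tfrac12\epsilon\,dU\bigl(R(Y,e_A)\bigr)J^A+O(\epsilon^2)=0.
\end{equation}
Hence $dU(R(Y,e_A))J^A=0$.
The leaf through $x_0$ can be tilted, so this holds for an open set of $Y$, and by linearity for all $Y$.

Now $dU(R(Y,p))\eta_{0,p}$ is the derivative of $\eta_{0,p}$ along the vector field $Z_Y(p)=R(Y,p)p$ on the mass shell.
An integration by parts gives $\int\operatorname{div}(\phi Z_Y)\,\eta_{0,p}\,d\Omega_m(p)=0$, and by the injectivity following from~\eqref{eq:spherical},
\begin{equation}\label{eq:constraint}
0=\operatorname{div}(\phi Z_Y)=Z_Y[\phi]\pm\operatorname{Ric}(Y,p)\,\phi,
\end{equation}
where the sign depends on conventions.
Suppose that $\phi(x_0,\cdot\,)\neq0$.
Choosing $Y=p$ shows that $\operatorname{Ric}(p,p)=0$ on an open subset of the mass shell, so that $\operatorname{Ric}=0$ at $x_0$.

It remains to exclude a non--zero Weyl tensor.
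By~\eqref{eq:constraint}, $d\phi$ annihilates the range of the tidal operator $E=R(\,\cdot\,,n)n$ on $n^\perp$, where $n=p/m$.
Since $\phi$ is not constant, $\operatorname{tr}E^3=3\det E$ vanishes for an open set of $n$, and hence for all $n$.
In the usual description of the Weyl tensor~\cite[Chapters 3 and 4]{Exact}, $E$ is the real part of a complex, symmetric, traceless matrix $Q$, equivalent to the Weyl spinor $\Psi$, on which a change of observer acts by $\mathrm{SO}(3,\mathbb{C})$.
Let $\Theta$ be the spinor equivalent to $Q^2-\tfrac13\operatorname{tr}Q^2$.
In
\begin{equation}
0=4\operatorname{tr}E^3=\operatorname{Re}\operatorname{tr}Q^3+3\operatorname{Re}\operatorname{tr}(Q^2\bar Q)
\end{equation}
the first term on the right is independent of $n$.
The second is a multiple of the quartic form in $n$ of the symmetric, trace--free tensor $\Theta\otimes\bar\Psi+\Psi\otimes\bar\Theta$, as follows by polarising the Bel--Robinson identity for $\operatorname{tr}(Q\bar Q)$.
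A trace--free quartic form cannot be a non--zero multiple of $(n\cdot n)^2$.
This tensor therefore vanishes, so that $\Theta$ is an imaginary multiple of $\Psi$:
\begin{equation}
Q^2-\tfrac13\operatorname{tr}Q^2=i\alpha Q,\qquad\alpha\in\mathbb{R}.
\end{equation}
Either $Q^2=0$, or $Q$ is diagonalisable with eigenvalues $\lambda,\lambda,-2\lambda$ and $\lambda=-i\alpha$.
In both cases $Q$ is an imaginary multiple of the identity plus a matrix $(e+ib)(e+ib)^T$ of rank one.
Here $e=\mathsf{F}n$ and $b=\pm{*\mathsf{F}}n$ are the electric and magnetic parts of a fixed real two--form $\mathsf{F}\neq0$.

It follows that $E=ee^T-bb^T$ with $\lvert e\rvert=\lvert b\rvert$.
On the open dense set of $n$ where $E\neq0$, the vectors $e$ and $b$ are thus independent and span the range of $E$.
Hence $\phi$ is invariant under the Lorentz transformations generated by $\mathsf{F}$ and $*\mathsf{F}$.
These form a complex one--parameter subgroup of $\mathrm{SL}(2,\mathbb{C})$, which is unbounded and so has only unbounded orbits on the mass shell.
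This contradicts the decay of $\phi$, and proves:

\begin{result}{C}
Let a state produced by QG propagation along a spacelike foliation be regular at $x_0$, and unchanged by small deformations of the foliation near $x_0$.
Then either the Riemann tensor vanishes at $x_0$, or $\phi(x_0,p)=0$ for all $p$.
\end{result}

\section{Propagation in a pp--Wave Spacetime}

For null hypersurfaces, conditions~\eqref{eq:tangential} and~\eqref{eq:alternative} leave room for curvature even in a vacuum, as they are met by the wavefronts of a gravitational wave.
In this case the limit~\eqref{eq:QG} can be carried out.

\subsection{The pp--Wave}

On $\mathbb{R}^4$ with coordinates $(u,v,y)$, $y\in\mathbb{R}^2$, consider
\begin{equation}\label{eq:pp}
ds^2=2\,du\,dv+2H(u,y)\,du^2-\lvert dy\rvert^2,\qquad
\lvert\partial_y^\alpha H\rvert\leq C_\alpha\quad\text{for }\lvert\alpha\rvert\geq2,
\end{equation}
with $H$ smooth and the bounds locally uniform in $u$.
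The curvature is given by $\partial_i\partial_jH$, and we fix the sign of the Ricci tensor by $R_{uu}=\nabla^2H$.
The leaves are the wavefronts of constant $u$, and all estimates below refer to a compact interval of $u$.

In the coframe $(du,\,dv+H\,du,\,dy)$ the scalar product is $p\cdot q=p^uq^v+p^vq^u-\vec p\cdot\vec q$, and the non--zero connection forms are ${\omega^i}_u={\omega^v}_i=\partial_iH\,du$.
We write $p^u=\mu$ and $\vec p=\mu\beta$.
The measure
\begin{equation}
d\Sigma_m=\mu^2\,dv\,d^2y\,d\mu\,d^2\beta
\end{equation}
does not depend on $u$, so the spaces $L^2(\Gamma_u)$ may all be identified.

\subsection{Geodesics}

Geodesics within a wavefront are straight lines.
On any other geodesic $u$ is an affine parameter, $d^2y/du^2=-\nabla H$, and $v$ is found by quadratures for arbitrary end values.
The geodesic from $(u,y)$ to $(u+\Delta,y')$ therefore solves, for $0\leq\theta\leq1$,
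\begin{equation}
y(\theta)=(1-\theta)y+\theta y'+\Delta^2\int_0^1\bigl(\min(\theta,\theta')-\theta\theta'\bigr)\nabla H\bigl(u+\theta'\Delta,y(\theta')\bigr)\,d\theta'.
\end{equation}
For small $\Delta$ the right side is a contraction, uniformly in the endpoints.
The geodesic is thus unique, so that no choice of path arises, and its derivatives of positive order with respect to the endpoints are uniformly bounded.

Write its action for the Lagrangian $\tfrac12\lvert dy/du\rvert^2-H$ as
\begin{equation}\label{eq:action}
S(y',y)=\frac{\lvert y'-y\rvert^2}{2\Delta}-\Delta\,w(y',y).
\end{equation}
The end velocities give $\nabla_{y'}w=\int_0^1\theta\,\nabla H\,d\theta$ and $\nabla_yw=\int_0^1(1-\theta)\nabla H\,d\theta$ along the path.
Hence the derivatives of $w$ of order two or more are uniformly bounded.
As $\Delta\to0$,
\begin{equation}\label{eq:w0}
w(y',y)\longrightarrow\int_0^1H\bigl(u,(1-\theta)y+\theta y'\bigr)\,d\theta
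\end{equation}
locally uniformly, together with its gradient.

\subsection{Parallel Transport}

On the tangent space at $(u,v,y)$ use the shifted coordinates $(\bar u,\bar v,Y)=(u+q^u,v+q^v,y+\vec q)$.
Equation~\eqref{eq:affine} becomes
\begin{equation}\label{eq:pptransport}
d\bar u=0,\qquad dY=-(\bar u-u)\nabla H\,du,\qquad d\bar v=-H_1(Y)\,du,
\end{equation}
where $H_1(Y)=H(u,y)+\nabla H(u,y)\cdot(Y-y)$ is the linearisation of $H$ about the path.
With $\kappa=k^u>0$ we have $d\Omega_m=d\kappa\,d^2\vec k/2\kappa$, and $\mathcal{H}_x$ is mapped unitarily onto $L^2(d\kappa\,d^2Y)$ by
\begin{equation}\label{eq:lightfront}
\chi(\kappa,Y)=\frac{\mathrm{e}^{i\kappa v}}{2\pi\sqrt{2\kappa}}\int\mathrm{e}^{i\vec k\cdot(Y-y)}\psi(\kappa,\vec k)\,d^2\vec k.
\end{equation}
Up to normalisation, this is the coefficient of $\mathrm{e}^{-i\kappa\bar v}$ in the wave $\int\mathrm{e}^{-ik\cdot q}\psi\,d\Omega_m$, evaluated on the plane $\bar u=u$.
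That wave solves the free Klein--Gordon equation and is carried along~\eqref{eq:pptransport} as a scalar.
Since $dY=0$ on the plane $\bar u=u$, we see that $\chi$ is constant along a wavefront, and in general
\begin{equation}\label{eq:linear}
i\partial_u\chi=\Bigl(\frac{m^2-\nabla_Y^2}{2\kappa}+\kappa H_1(Y)\Bigr)\chi.
\end{equation}
The mass term only contributes the phase $\mathrm{e}^{-im^2\Delta/2\kappa}$, which we suppress until the end.

The propagator for a linear potential is the free prefactor times the exponential of the classical action, and this action differs from the free one by an affine function of the endpoints.
The geodesic is also a classical path of $H_1$, with the same action and end velocities, which determines that function.
The kernel of $\tau(x',x)$ is therefore
\begin{equation}\label{eq:taukernel}
\frac{\kappa}{2\pi i\Delta}\exp i\kappa\Bigl[\frac{\lvert Y'-Y\rvert^2}{2\Delta}-\Delta\,w(y',y)-\Delta\,\nabla w(y',y)\cdot(Y'-y',Y-y)\Bigr],
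\end{equation}
independently of $v$ and $v'$.

Since $k\cdot p=\tfrac12m^2(\kappa/\mu+\mu/\kappa)+\mu\lvert\vec k-\kappa\beta\rvert^2/2\kappa$, the frames are Gaussian in this representation.
With $\xi=y-Y$ and $r=\mu/\kappa$,
\begin{subequations}
\begin{equation}\label{eq:ppframe}
\eta_z(\kappa,Y)=(2\pi)^{-3/2}\frac{\kappa}{\mu}\,\mathrm{e}^{i\kappa(v-\beta\cdot\xi)}\,\mathcal{G}_\kappa(\xi,\mu),
\end{equation}
where $\mathcal{G}_\kappa>0$ is given by
\begin{equation}\label{eq:prob}
\mathcal{G}_\kappa^2\,d^2\xi\,d\mu
=\frac{r\,\mathrm{e}^{-lm(r+1/r)}\,dr}{2K_2(2lm)}\;\frac{m}{\pi lr}\,\mathrm{e}^{-m\lvert\xi\rvert^2/lr}\,d^2\xi.
\end{equation}
\end{subequations}
As $\int_0^\infty r^{\nu-1}\mathrm{e}^{-lm(r+1/r)}dr=2K_\nu(2lm)$, this is a probability measure.
Its marginal $\rho(\xi)\,d^2\xi$ is rotationally invariant, independent of $\kappa$, and has finite moments of all orders.
The variance of each component is
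\begin{equation}\label{eq:variance}
\varrho^2=\frac{l}{2m}\,\frac{K_3(2lm)}{K_2(2lm)}.
\end{equation}

\subsection{The Quantum--Geometric Propagator}

The form of~\eqref{eq:ppframe} suggests the Fourier transformation
\begin{equation}
\hat f(\kappa,Y,\xi,\mu)=(2\pi)^{-3/2}\lvert\kappa\rvert\mu\int\mathrm{e}^{i\kappa(v-\beta\cdot\xi)}f(v,Y+\xi,\mu,\beta)\,dv\,d^2\beta,
\end{equation}
which is unitary from $L^2(\Gamma_u)$ onto $L^2(d\kappa\,d^2Y\,d^2\xi\,d\mu)$, with $\kappa\in\mathbb{R}$.
The isometry $(W\chi)(z)=\langle\eta_z|\chi\rangle$, whose range is $\mathcal{S}_u$, becomes $\chi\mapsto\mathcal{G}_\kappa\chi$.

The condition of Section~\ref{sect:QP} is easily checked.
By Plancherel's theorem,
\[
\lVert K_z^{u+\Delta}\rVert^2=\int\rho(y'-Y')\,\lvert(\tau(x',x)\eta_z)(\kappa,Y')\rvert^2\,d\kappa\,d^2Y'\,d^2y'.
\]
According to~\eqref{eq:taukernel}, $\lvert\tau\eta_z\rvert$ is the modulus of the freely evolved frame at $Y'+\Delta^2\nabla_yw$.
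The map $y'\mapsto y'+\Delta^2\nabla_yw$ is a diffeomorphism with Jacobian $1+O(\Delta^2)$, so for either sign of $\Delta$
\begin{equation}\label{eq:Knorm}
\lVert K_z^{u+\Delta}\rVert^2=\bigl(1+O(\Delta^2)\bigr)\lVert\eta_z\rVert^2.
\end{equation}

We next insert~\eqref{eq:taukernel} and~\eqref{eq:ppframe} in~\eqref{eq:T}.
For $\hat f\in C_c^\infty$ the integrations may be interchanged, and~\eqref{eq:Knorm} and the bounds below extend the result by continuity.
The operator $T=T(u+\Delta,u)$ annihilates $\kappa<0$, and at fixed $\kappa>0$ it is
\begin{equation}\label{eq:Tfibre}
\widehat{Tf}(\xi',\mu')=\mathcal{G}_\kappa(\xi',\mu')\int I\bigl[\mathrm{e}^{-i\kappa\Delta d_\Xi}\bigr]\,\mathcal{G}_\kappa(\xi,\mu)\hat f(\xi,\mu)\,d^2\xi\,d\mu.
\end{equation}
Here $\Xi=(\xi',\xi)$, the operator $I[a]$ acts on the variable $Y$ by
\begin{subequations}
\begin{equation}
(I[a]\chi)(Y')=\frac{\kappa}{2\pi i\Delta}\int\mathrm{e}^{i\kappa S(Y',Y)}a(Y',Y)\chi(Y)\,d^2Y,
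\end{equation}
and, with $Z=(Y',Y)$,
\begin{equation}\label{eq:d}
d_\Xi(Z)=w(Z+\Xi)-\Xi\cdot\nabla w(Z+\Xi)-w(Z)=-\int_0^1\lambda\,w''(Z+\lambda\Xi)(\Xi,\Xi)\,d\lambda.
\end{equation}
\end{subequations}
Thus $d_\Xi$ and each of its derivatives are bounded by a multiple of $\lvert\Xi\rvert^2$.
Let $\mathbb{E}$ denote the average over independent $\xi$ and $\xi'$ with distribution $\rho$.
By the Cauchy--Schwarz inequality, an operator of the form~\eqref{eq:Tfibre} with any family $A_\Xi$ in place of $I[\,\cdot\,]$ has norm at most $(\mathbb{E}\lVert A_\Xi\rVert^2)^{1/2}$.

Restrict $\kappa$ for now to a compact subset of $(0,\infty)$.
Under the bounds in~\eqref{eq:pp}, the Hamiltonian $-\nabla^2/2\kappa+\kappa H$ has a strongly continuous unitary propagator $U_H$, and for small $\Delta$
\begin{equation}\label{eq:Fujiwara}
\lVert I[a]\rVert\leq C\sum_{\lvert\alpha\rvert\leq M}\sup\lvert\partial^\alpha a\rvert,\qquad
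\lVert I[1]-U_H(u+\Delta,u)\rVert\leq C\Delta^2,
\end{equation}
with $C$ and $M$ independent of $a$ and $\Delta$.
The first estimate is the theorem of Asada and Fujiwara~\cite{AF}, and the second is Fujiwara's short--time estimate~\cite{F79,F80}; see also~\cite[Sections 1 and 2]{Nicola}.
(In these references $1/\kappa$ is Planck's constant, which may be brought into $(0,1]$ by rescaling $Y$.)
Expanding the exponential,
\begin{equation}\label{eq:expand}
I\bigl[\mathrm{e}^{-i\kappa\Delta d_\Xi}\bigr]=U_H(u+\Delta,u)-i\kappa\Delta\,I[d_\Xi]+O(\Delta^2)
\end{equation}
in norm, with a constant that is polynomial in $\lvert\Xi\rvert$.

Let $P=WW^*$, which is the projection onto $\mathcal{G}_\kappa$ in the variables $(\xi,\mu)$ and commutes with $U_H$.
By~\eqref{eq:expand}, each factor $T_n$ in~\eqref{eq:QG} is $PU_H+O(\Delta)$.
Consequently
\begin{equation}
\lVert T_n\rVert\leq1+C\Delta,\qquad
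\lVert(1-P)T_n\rVert+\lVert T_n(1-P)\rVert\leq C\Delta,\qquad
\lVert T_{n+1}(1-P)T_n\rVert\leq C^2\Delta^2.
\end{equation}
We may therefore insert $P$ at the $N-1$ junctions and at both ends of the product, with a total error $O(N\Delta^2+\Delta)=O(\Delta)$:
\begin{equation}\label{eq:compressed}
T_N\cdots T_1=WB_N\cdots B_1W^*+O(\Delta),\qquad
B_n:=W^*T_nW=U_H-i\kappa\Delta\,I[\mathbb{E}d_\Xi]+O(\Delta^2).
\end{equation}

It remains to find the limit of $I[a]$ for $a=\mathbb{E}d_\Xi$.
From~\eqref{eq:action},
\[
\nabla_yS(Y',Y)+\Delta\,(\nabla_yw)(Y,Y)=-\Delta^{-1}(1+\Delta^2\mathsf{M})(Y'-Y),
\]
where the matrix $\mathsf{M}$ is bounded with all its derivatives.
Hence $a(Y',Y)-a(Y,Y)$ is $\Delta$ times the product of the left side with an amplitude of the same kind.
For $\chi\in C_c^\infty$, one integration by parts in $Y$ and~\eqref{eq:Fujiwara} give $I[a]\chi=I[1]\bigl(a(Y,Y)\chi\bigr)+O(\Delta)$.
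By~\eqref{eq:w0} and~\eqref{eq:d}, $a(Y,Y)$ converges boundedly and locally uniformly to $\tilde H-H$, where
\begin{equation}\label{eq:Heff}
\tilde H(u,Y)=\int_0^1\mathbb{E}\bigl[H(u,Y+\xi_\theta)-\xi_\theta\cdot\nabla H(u,Y+\xi_\theta)\bigr]\,d\theta,\qquad
\xi_\theta=(1-\theta)\xi+\theta\xi'.
\end{equation}
So $I[a]$ tends strongly to multiplication by the bounded function $\tilde H-H$, uniformly in $u$.

Comparing~\eqref{eq:compressed} with Duhamel's formula, the operators $\Delta^{-1}\bigl(B_n-U_{\tilde H}(u_n,u_{n-1})\bigr)$ are uniformly bounded and tend strongly to zero, uniformly in $n$.
In the usual telescoping sum
\[
B_N\cdots B_1-U_{\tilde H}(u_N,u_0)=\sum_{n=1}^NB_N\cdots B_{n+1}\bigl(B_n-U_{\tilde H}(u_n,u_{n-1})\bigr)U_{\tilde H}(u_{n-1},u_0),
\]
applied to a vector $\chi$, they act on the compact set of vectors $U_{\tilde H}(u,u_0)\chi$.
The sum therefore tends to zero.
Integrating over $\kappa$ by dominated convergence and restoring the mass, we have shown:

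\begin{result}{D}
QG propagation along the wavefronts of~\eqref{eq:pp} is unitary.
For all data whose longitudinal momentum $\kappa$ lies in a compact subset of $(0,\infty)$, the iteration~\eqref{eq:QG} converges in norm to $W\mathcal{U}(u',u)W^*f$, where $\mathcal{U}$ is the unitary propagator of
\begin{equation}\label{eq:evolution}
i\partial_u\chi=\Bigl(\frac{m^2-\nabla_Y^2}{2\kappa}+\kappa\tilde H(u,Y)\Bigr)\chi
\end{equation}
and $\tilde H$ is given by~\eqref{eq:Heff}.
\end{result}

The wave operator of~\eqref{eq:pp} is $\Box=2\partial_u\partial_v-2H\partial_v^2-\nabla^2$.
Thus~\eqref{eq:evolution} is the Klein--Gordon equation for $\mathrm{e}^{-i\kappa v}\chi$ in the pp--wave with the smeared profile $\tilde H$.

\subsection{Plane Waves}

More can be said when $H=\tfrac12A_{ij}(u)y^iy^j$.
Then $w$ is quadratic, $d_\Xi$ does not depend on $Z$, and $I[\mathrm{e}^{-i\kappa\Delta d_\Xi}]$ is a phase times $I[1]$.
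By Plancherel's theorem the norm of $I[1]$ is $\lvert\det(1+\Delta^2\nabla_{y'}\nabla_yw)\rvert^{-1/2}$ for every $\kappa$.
Hence $\lVert T_n\rVert\leq1+C\Delta^2$ on all of $L^2(\Gamma_u)$, and the convergence in (D) extends to all data.

The kernel of the $N$--fold product is $\langle K_{z'}^{u_{N-1}}|T_{N-1}\cdots T_2K_z^{u_1}\rangle$.
By weak continuity and~\eqref{eq:Knorm}, the two outer vectors converge in norm to $W\eta_{z'}$ and $W\eta_z$.
The inner product of $N-2$ operators converges strongly by the same argument as before.
Finally, $\int_0^1\mathbb{E}[\xi^i_\theta\xi^j_\theta]\,d\theta=\tfrac23\varrho^2\delta^{ij}$ reduces~\eqref{eq:Heff} to $\tilde H=H-\tfrac13\varrho^2R_{uu}$.
We conclude:

\begin{result}{E}
In a plane wave the iteration converges for all square--integrable data, and the sum over broken geodesics converges pointwise to
\begin{equation}
\mathbf{K}(z';z)=\langle\eta_{z'}|\mathcal{U}(u',u)\eta_z\rangle.
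\end{equation}
The evolution $\mathcal{U}$ is that of the solutions with $\kappa>0$ of
\begin{equation}\label{eq:wave}
\bigl(\Box+m^2+\tfrac23\varrho^2R^{AB}\nabla_A\nabla_B\bigr)\varphi=0,
\end{equation}
with $\varrho^2$ given by~\eqref{eq:variance}.
For a vacuum plane wave it is exactly Klein--Gordon evolution, whatever the value of $l$.
\end{result}

\section{Discussion}

The obstruction found here has a simple origin.
The frames above one point already span the one--particle space, so their overlaps with the frames above other points can be consistent only if parallel transport identifies these spaces unambiguously.
By~\eqref{eq:gap} no non--trivial holonomy is small in operator norm.
Exact consistency is therefore not restored by weak curvature or a small fundamental length, although nothing here prevents the kernel from being a good approximation at bounded momenta.

What the construction needs from a slicing is developability, and not that the slices be Cauchy surfaces as was suggested in~\cite{Clayton}.
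It works on Milne slices, and in plane waves, which need not be globally hyperbolic at all~\cite{Penrose}, while it is not unitary on any slicing of a curved vacuum spacetime by spacelike Cauchy surfaces.
Where it does work it need not reduce to the conventional theory.
Since $K_3(x)/K_2(x)\sim4/x$ for small $x$, we have $\varrho^2\to m^{-2}$ as $l\to0$, so the Ricci coupling in~\eqref{eq:wave} remains in the sharp point limit, at the scale of the Compton wavelength.

Two questions are not settled by these results.
We have not decided whether the iteration converges for the metrics~\eqref{eq:lapse}, which violate the dominant energy condition wherever they are curved.
Nor do (B) and (C) say how the construction fails on a given curved spacelike slicing: the limit may be undefined, may vanish, or may retain a foliation--dependent subspace of states satisfying~\eqref{eq:fixed}.

\begin{thebibliography}{99}

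\bibitem{AF}
K.~Asada and D.~Fujiwara, \emph{On some oscillatory integral transformations in $L^2(\mathbb{R}^n)$}, Japan. J. Math. (N.S.) \textbf{4} (1978), 299--361.

\bibitem{BG}
D.~Belti\c{t}\u{a} and J.E. Gal\'e, \emph{Linear connections for reproducing kernels on vector bundles}, arXiv:1206.3969.

\bibitem{CDM}
D.P.L. Castrigiano, C.~De~Rosa, and V.~Moretti, \emph{Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson}, arXiv:2501.12699.

\bibitem{Clayton}
M.A. Clayton, \emph{Issues in quantum--geometric propagation}, gr-qc/9707038.

\bibitem{Coleman}
J.~Coleman, \emph{On parallel transport in quantum bundles over Robertson--Walker spacetimes}, gr-qc/9605067.

\bibitem{DT}
W.~Drechsler and P.A. Tuckey, \emph{On quantum and parallel transport in a Hilbert bundle over spacetime}, Class. Quantum Grav. \textbf{13} (1996), 611--632.

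\bibitem{FLH}
A.~Feragen, F.~Lauze, and S.~Hauberg, \emph{Geodesic exponential kernels: When curvature and linearity conflict}, arXiv:1411.0296.

\bibitem{F79}
D.~Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{F80}
\bysame, \emph{Remarks on convergence of the Feynman path integrals}, Duke Math. J. \textbf{47} (1980), 559--600.

\bibitem{Helgason}
S.~Helgason, \emph{Geometric analysis on symmetric spaces}, American Mathematical Society, Providence, 1994.

\bibitem{Kaiser}
G.~Kaiser, \emph{Quantum physics, relativity, and complex spacetime: Towards a new synthesis}, North--Holland, Amsterdam, 1990; arXiv:0910.0352.

\bibitem{Nicola}
F.~Nicola, \emph{Convergence in $L^p$ for Feynman path integrals}, arXiv:1503.05863.

\bibitem{Penrose}
R.~Penrose, \emph{A remarkable property of plane waves in general relativity}, Rev. Mod. Phys. \textbf{37} (1965), 215--220.

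\bibitem{P84}
E.~Prugove\v{c}ki, \emph{Stochastic quantum mechanics and quantum spacetime}, Reidel, Dordrecht, 1984.

\bibitem{P94}
\bysame, \emph{Quantum--geometric field propagation in curved spacetime}, Class. Quantum Grav. \textbf{11} (1994), 1981--1994.

\bibitem{P95}
\bysame, \emph{Principles of quantum general relativity}, World Scientific, Singapore, 1995.

\bibitem{P96}
\bysame, \emph{On quantum--geometric connections and propagators in curved spacetime}, Class. Quantum Grav. \textbf{13} (1996), 1007--1021.

\bibitem{Exact}
H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers, and E.~Herlt, \emph{Exact solutions of Einstein's field equations}, second ed., Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
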